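\documentclass{amsart}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\lv}{\mathfrak l}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson reduction to transversal slices]{Poisson reduction to transversal slices in simple algebraic groups and deformed Poisson W--algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sevostyanov's theorem that the slice $N_sZs^{-1}$ attached to a Weyl group element $s$ is a Poisson submanifold of the quotient $G_*/N$. After the bracket on $G_*$ is written as a single scalar product, the theorem follows from the orthogonality of a parabolic subalgebra to its nilradical and the defining identity of the Cayley transform of $s$. Neither the theory of Poisson--Lie group actions nor a general reduction theorem is used. We also include a proof of the cross--section theorem which identifies the slice with a subset of the quotient.
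\end{abstract}

\maketitle

\section*{Introduction}

In 1965 Steinberg constructed a cross--section for the regular conjugacy classes of a simply connected semisimple group, starting from a Coxeter element of the Weyl group \cite{St}. Its counterpart in the Lie algebra is Kostant's slice, which is one of the Slodowy slices. All Slodowy slices receive Poisson structures by Hamiltonian reduction, and the quantizations of these structures are the finite W--algebras \cite{GG,Pr}.

In papers \cite{S1,S} Sevostyanov extended this picture to a complex simple algebraic group $G$ and an arbitrary element $s$ of its Weyl group. He attached to $s$ a unipotent subgroup $N$ and a slice $\Sigma=N_sZs^{-1}$, which is a cross--section for the conjugation action of $N$ on $C=NZs^{-1}N$. Let $G_*$ be the group $G$ with the Semenov-Tian-Shansky bracket whose r--matrix has the Cayley transform of $s$ as its Cartan part. The main result of \cite{S}, Theorem 9, says that $G_*/N$ inherits a Poisson structure and that $\Sigma\simeq C/N$ is a Poisson submanifold of it. The resulting Poisson algebra $W_s(G)=\mathbb C[\Sigma]$ is called the deformed Poisson W--algebra.

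The proof in \cite{S} uses the dual Poisson--Lie group, the Poisson property of the dressing action, a criterion for a subgroup to be admissible, and the Marsden--Ratiu reduction theorem \cite{MR}. It ends with a term by term verification that certain Hamiltonian vector fields are tangent to $C$. Other treatments have appeared since. In \cite{S2,S3} the algebra $W_s(G)$ is studied by means of moment maps and of the coisotropy of $C$. Malten \cite{M} treats more general slices and r--matrices, using a modification of the Marsden--Ratiu method and an analysis of tangent spaces by root combinatorics. B\u{a}libanu \cite{Ba} obtains the Poisson structure from a reduction procedure for Poisson actions, after computing characteristic distributions. B\u{a}libanu and Mayrand \cite{BM} derive a quasi--Poisson version from Dirac reduction.

In this paper we prove the theorem directly from the formula for the bracket. If $X_\varphi$ and $Y_\varphi$ are the difference and the sum of the left and right gradients of a function $\varphi$, that formula can be written as
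$$
\{\varphi,\psi\}_*=\langle rX_\varphi-Y_\varphi,\,X_\psi\rangle .
$$
Let $\n$ be the Lie algebra of $N$. When $\psi$ is constant on $N$--orbits, the second argument lies in the parabolic subalgebra $\p=\n^\perp$. When $\varphi$ vanishes on $C$, the first argument lies in $\n$, and so the bracket is zero. The computation is short because it is done with conormal vectors to $C$ instead of tangent vectors: modulo $\n$, the gradients of such a $\varphi$ are just a pair $(t,st)$ of elements of the Cartan subalgebra. The same formula shows that the bracket of invariant functions is invariant. These two observations, Lemmas \ref{inv} and \ref{van}, replace all the Poisson--Lie and reduction theory mentioned above.

Several ingredients come from earlier work. Up to normalization, $\langle Y_\varphi,X_\psi\rangle$ is the quasi--Poisson bracket on $G$ of \cite{AKM}, and the displayed formula expresses the known fact that the bracket of $G_*$ is a twist of it. Reduction by subgroups with $\n^\perp\supset\n$ is in the spirit of the quasi--Poisson reduction of \cite{LS}. The role of the Cayley transform was recognized in \cite{SS} for Coxeter elements and in \cite{S} in general. Defining a reduced bracket through extensions of functions is the standard device of \cite{MR}.

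The cross--section theorem is only quoted in \cite{S}. Since it gives the statement its meaning, we prove it in Section \ref{slices}. It was first obtained in \cite{S1}; see also \cite{HL,M}. Our argument is a condensed form of the one by Nie, Tan and Yu \cite{NTY}. We use their filtration of $N$, described by plane sectors as in \cite{S1}, and deduce existence and uniqueness from one inclusion. Section \ref{bracket} recalls the bracket, Section \ref{reduction} proves the theorem, and Section \ref{example} illustrates the method for $SL_3$. Apart from the basic structure theory of algebraic groups, the only result we quote is the classical fact, presupposed by the theorem, that $G_*$ is a Poisson manifold.

\section{Transversal slices and the cross--section theorem}\label{slices}

In this section we define the slices, following \cite{S1,S}, and show that they are cross--sections.

Let $G$ be a connected complex simple algebraic group with Lie algebra $\g$ and Killing form $\langle\cdot,\cdot\rangle$. Fix a maximal torus $H$, with Lie algebra $\h$, root system $\Delta$ and Weyl group $W$, and let $s\in W$. Choose an $s$--invariant orthogonal decomposition of the real span of the coroots,
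$$
\h_{\mathbb R}=\h_0\oplus\h_1\oplus\dots\oplus\h_K .
$$
Here $\h_0$ is the fixed space of $s$. For $i\geq1$, either $\h_i$ is a plane which $s$ rotates through an angle $\theta_i\in(0,\pi)$, or $\h_i$ is a line on which $s=-1$, in which case we put $\theta_i=\pi$. Choose $h_i\in\h_i$ such that every root vanishing at $h_i$ vanishes on $\h_i$.

The \emph{level} of a root $\alpha$ is the largest $i$ with $\alpha(h_i)\neq0$. Levels are preserved by $s$, and the roots of level $0$ form the set $\Delta_0$ of roots fixed by $s$. A root of level $i$ is declared positive if $\alpha(h_i)>0$. This is the positive system of \cite{S}, where it is obtained by rescaling and adding the $h_i$. The set $\Delta_0$ is the root system of a standard Levi subalgebra $\lv$.

Let $R$ be the set of negative roots outside $\Delta_0$, and let $\n$ be the sum of the corresponding root spaces. Then $\p=\lv+\n$ is a parabolic subalgebra with nilradical $\n$. Write $P$, $L$, $N$ for the connected subgroups with Lie algebras $\p$, $\lv$, $\n$, and $\overline N$ for the unipotent radical opposite to $N$. We shall use two standard facts (\cite{Bo}, 14.4 and 14.21):
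\begin{itemize}
\item a closed subgroup of $N$ normalized by $H$ is connected and is the product, in any order, of the root subgroups it contains;
\item multiplication $\overline N\times L\times N\to G$ is an open embedding.
\end{itemize}

As in \cite{S}, the letter $s$ also denotes the normal representative of $s$ in $G$. The only property of it that we need is that it centralizes $[\lv,\lv]$. Put
$$
Z=\{z\in L\mid szs^{-1}=z\},\qquad N_s=N\cap s^{-1}\overline Ns,
$$
$$
\Sigma=N_sZs^{-1},\qquad C=NZs^{-1}N .
$$
The roots in $\Delta_0$ vanish on $\h'=(1-s)\h$, so $L$ centralizes $\h'$. The Lie algebra $\z$ of $Z$ is the sum of $\mathbb C\h_0$ and the root spaces of $\lv$, so $\lv=\z\oplus\h'$ is an orthogonal decomposition. Hence
\begin{equation}\label{perp}
\n^\perp=\p,\qquad(\n+\z)^\perp=\h'+\n .
\end{equation}
As $L$ normalizes $\n$ and $N$ acts trivially on $\p/\n$, we also have
\begin{equation}\label{coset}
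\Ad p\,(t+\n)=t+\n\qquad\text{for }p\in P,\ t\in\h'.
\end{equation}

\begin{lemma}\label{filt}
There is a chain of subgroups $\{1\}=M_0\subset M_1\subset\dots\subset M_m=N$ such that $M_k\Sigma\subset\Sigma M_{k-1}$ for $k=1,\dots,m$.
\end{lemma}

\begin{proof}
For $i\geq1$ let $v_i\in\mathbb C\h_i$ be the vector with $sv_i=e^{\sqrt{-1}\theta_i}v_i$ and imaginary part $-h_i$. If $\alpha$ has level $i$, then $\alpha(v_i)$ is not real, and it lies in the upper half plane exactly when $\alpha\in R$. For $k\geq0$ let $R_k\subset R$ consist of the roots $\alpha$ such that
$$
0<\arg\alpha(v_i)<\min(k\theta_i,\pi),\qquad\text{where $i\geq 1$ is the level of }\alpha .
$$
Then $R_0=\emptyset$, and $R_m=R$ for some $m\geq 1$. Since $(s\alpha)(v_i)=e^{-\sqrt{-1}\theta_i}\alpha(v_i)$,
\begin{equation}\label{shift}
R_1=\{\alpha\in R\mid s\alpha\in-R\},\qquad s(R_k\setminus R_1)\subset R_{k-1}\quad(k\geq1).
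\end{equation}

Let $\alpha,\beta\in R_k\cup\Delta_0$, where $\alpha$ has level $i\geq1$ and $\beta$ has level at most $i$. Then $\beta(v_i)$ is zero or lies in the same convex sector as $\alpha(v_i)$. So $\alpha+\beta$, if it is a root, has level $i$ and belongs to $R_k$. Therefore the root spaces for $R_k$ span a subalgebra $\m_k\subset\n$ normalized by $\lv$, and $M_k=\exp\m_k$ is a closed subgroup normalized by $L$.

By (\ref{shift}) we have $M_1=N_s$. Factoring $M_k$ into root subgroups, with those for $R_1$ on the left, we also get $M_k\subset N_s\,s^{-1}M_{k-1}s$. Hence
$$
M_k\Sigma=M_kZs^{-1}\subset N_ss^{-1}M_{k-1}Z=\Sigma M_{k-1}.\qedhere
$$
\end{proof}

\begin{proposition}\label{cross}
The sets $\Sigma$ and $C$ are smooth locally closed subvarieties of $G$, and the map $N\times\Sigma\to C$, $(n,x)\mapsto nxn^{-1}$, is an isomorphism of varieties.
\end{proposition}

\begin{proof}
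Lemma \ref{filt} with $k=m$ gives $C=N\Sigma N=\Sigma N$. Now $s\Sigma N=(sN_ss^{-1})ZN$ is a product of closed subgroups of the three factors of the open cell $\overline NLN$. So $\Sigma$ and $C$ are smooth and locally closed, and multiplication $\Sigma\times N\to C$ is an isomorphism.

Define a morphism $F:C\to C$ by $F(xn)=nx$ for $x\in\Sigma$, $n\in N$. It conjugates each point by an element of $N$ depending regularly on that point. By Lemma \ref{filt} it maps $\Sigma M_k$ into $\Sigma M_{k-1}$, so $F^m(C)\subset\Sigma$. Thus the conjugation map has a right inverse which is a morphism.

It remains to check injectivity. Suppose that $nxn^{-1}=y$ with $x,y\in\Sigma$ and $n\in M_k$, $k\geq1$. Then $yn=nx\in\Sigma M_{k-1}$, and uniqueness of the factorization in $\Sigma N$ gives $n\in M_{k-1}$. Repeating this we find $n=1$.
\end{proof}

We denote by $\rho:C\to\Sigma$ the morphism $nxn^{-1}\mapsto x$. Its fibers are the $N$--orbits, so it identifies $\Sigma$ with the subset $C/N$ of $G/N$.

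\section{The Poisson bracket on $G_*$}\label{bracket}

In this section we recall the Poisson structure on $G_*$ and put it in the form in which it will be used.

From now on, functions may be taken to be regular, holomorphic or smooth, and open sets refer to the corresponding topology. In the smooth case $G$ is regarded as a real Lie group and $\langle\cdot,\cdot\rangle$ as the real part of the Killing form. The arguments are the same in the three cases. The gradients of a function $\varphi$ are defined by
$$
\langle\xi,\nabla\varphi(g)\rangle=\frac{d}{d\tau}\Big|_{\tau=0}\varphi(e^{\tau\xi}g),\qquad
\langle\xi,\nabla'\varphi(g)\rangle=\frac{d}{d\tau}\Big|_{\tau=0}\varphi(ge^{\tau\xi}),\qquad\xi\in\g,
$$
so that $\nabla\varphi(g)=\Ad g\,\nabla'\varphi(g)$.

Let $\kk$ and $\overline\kk$ be the sums of the negative and of the positive root spaces. Using the projections for the decomposition $\g=\kk\oplus\overline\kk\oplus\h'\oplus\mathbb C\h_0$, put
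\begin{equation}\label{r}
r=P_{\kk}-P_{\overline\kk}+\frac{1+s}{1-s}P_{\h'},\qquad r_\pm=\tfrac12(r\pm\mathrm{id}).
\end{equation}
The operator $r$ is a skew--symmetric solution of the modified classical Yang--Baxter equation $[r\xi,r\eta]-r([r\xi,\eta]+[\xi,r\eta])=-[\xi,\eta]$ (see \cite{BD}). By a theorem of Semenov-Tian-Shansky \cite{STS,STS2}, for any such solution
\begin{equation}\label{tau}
\{\varphi,\psi\}_*=\langle r\nabla\varphi,\nabla\psi\rangle+\langle r\nabla'\varphi,\nabla'\psi\rangle
-2\langle r_+\nabla'\varphi,\nabla\psi\rangle-2\langle r_-\nabla\varphi,\nabla'\psi\rangle
\end{equation}
is a Poisson bracket on $G$. The resulting Poisson manifold is $G_*$. Besides skew--symmetry, we shall use only two evident properties of (\ref{r}):
\begin{equation}\label{rprop}
r\n\subset\n,\qquad r(1-s)t=(1+s)t\quad\text{for }t\in\h'.
\end{equation}

Put $X_\varphi=\nabla\varphi-\nabla'\varphi$ and $Y_\varphi=\nabla\varphi+\nabla'\varphi$. After substituting $2r_\pm=r\pm\mathrm{id}$, the right hand side of (\ref{tau}) becomes
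$$
\langle rX_\varphi,X_\psi\rangle+\langle\nabla\varphi,\nabla'\psi\rangle-\langle\nabla'\varphi,\nabla\psi\rangle .
$$
Since $\langle\nabla\varphi,\nabla\psi\rangle=\langle\nabla'\varphi,\nabla'\psi\rangle$, this says that
\begin{equation}\label{main}
\{\varphi,\psi\}_*=\langle rX_\varphi-Y_\varphi,\,X_\psi\rangle .
\end{equation}
Finally, $\langle\xi,X_\psi(g)\rangle$ is the derivative of $\psi(e^{\tau\xi}ge^{-\tau\xi})$ at $\tau=0$. By (\ref{perp}),
\begin{equation}\label{hor}
X_\psi(g)\in\p\quad\text{if $\psi$ is constant on the $N$--orbit of $g$ near $g$.}
\end{equation}

\section{Poisson reduction and the algebras $W_s(G)$}\label{reduction}

In this section we prove the main theorem. The functions in the two lemmas need only be defined near the points considered. For $n\in N$ we write $\varphi^n(g)=\varphi(ngn^{-1})$.

\begin{lemma}\label{inv}
Let $g\in G$ and $n\in N$. If the values of $X_\varphi$ and $X_\psi$ at $ngn^{-1}$ lie in $\p$, then $\{\varphi^n,\psi^n\}_*(g)=\{\varphi,\psi\}_*(ngn^{-1})$.
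\end{lemma}

\begin{proof}
The gradients of $\varphi^n,\psi^n$ at $g$ are obtained from those of $\varphi,\psi$ at $ngn^{-1}$ by applying $\Ad n^{-1}$. This preserves the term $\langle Y_\varphi,X_\psi\rangle$ of (\ref{main}), and it changes $X_\varphi,X_\psi\in\p$ by elements of $\n$. As $r$ is skew--symmetric and $\langle r\n,\p\rangle=0$, the term $\langle rX_\varphi,X_\psi\rangle$ is preserved as well.
\end{proof}

\begin{lemma}\label{van}
Let $g\in C$. If $\varphi$ vanishes on $C$ and $X_\psi(g)\in\p$, then $\{\varphi,\psi\}_*(g)=0$.
\end{lemma}

\begin{proof}
The set $C$ is stable under left and right multiplication by $N$ and $Z$. So both gradients of $\varphi$ at $g$ are orthogonal to $\n+\z$, and by (\ref{perp})
$$
\nabla\varphi(g)\in t+\n,\qquad\nabla'\varphi(g)\in t'+\n\qquad\text{for some }t,t'\in\h'.
$$
Write $g=ps^{-1}q$ with $p,q\in P$. Then $\Ad s\,\Ad p^{-1}\nabla\varphi(g)=\Ad q\,\nabla'\varphi(g)$. By (\ref{coset}) the left hand side lies in $st+\Ad s(\n)$ and the right hand side in $t'+\n$. Both $\n$ and $\Ad s(\n)$ are sums of root spaces, so $t'=st$. Now (\ref{rprop}) gives
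$$
rX_\varphi(g)-Y_\varphi(g)\in r(1-s)t-(1+s)t+\n=\n .
$$
Since $\n$ is orthogonal to $\p$, the bracket (\ref{main}) vanishes at $g$.
\end{proof}

The quotient $G_*/N$ need not be a manifold. As in \cite{S}, a Poisson structure on it means a Poisson bracket on the $N$--invariant functions. Let $f$ be a function on an open subset $V\subset\Sigma$. A function $\varphi$ on an open subset $O\subset G$ is called a \emph{lift} of $f$ if $O\cap C\subset\rho^{-1}(V)$ and $\varphi=f\circ\rho$ on $O\cap C$. Since $C$ is a smooth locally closed subvariety, $f$ has a lift near every point of $\rho^{-1}(V)$.

\begin{theorem}\label{mainth}
Let $G$ be a complex simple algebraic group, $s$ an element of its Weyl group, and $N$, $N_s$, $Z$ the subgroups defined in Section \ref{slices}. Let $G_*$ carry the bracket (\ref{tau}) with r--matrix (\ref{r}), and let $N$ act on it by conjugation.
\begin{enumerate}
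\item The $N$--invariant functions on $G_*$ form a Poisson subalgebra. Thus $G_*/N$ inherits a Poisson structure from $G_*$.
\item The slice $\Sigma=N_sZs^{-1}\simeq C/N$ has a unique Poisson structure such that $\{\varphi_1,\varphi_2\}_*$ is a lift of $\{f_1,f_2\}_\Sigma$ whenever $\varphi_1,\varphi_2$ are lifts of $f_1,f_2$. Restriction of $N$--invariant functions to $\Sigma$ is a Poisson homomorphism. Thus $\Sigma$ is a Poisson submanifold of $G_*/N$.
\end{enumerate}
This holds for regular, holomorphic and smooth functions. In particular, $W_s(G)=\mathbb C[\Sigma]$ is a Poisson algebra.
\end{theorem}

\begin{proof}
Part (1) is immediate from (\ref{hor}) and Lemma \ref{inv}.

For part (2), let $f_1,f_2$ be functions on $V\subset\Sigma$, and let $\varphi_1,\varphi_2$ be lifts of them near $g\in\rho^{-1}(V)$. By (\ref{hor}), every lift $\varphi$ satisfies $X_\varphi\in\p$ along $C$. Two lifts of the same function differ by a function vanishing on $C$. So by Lemma \ref{van} and skew--symmetry, the number $\{\varphi_1,\varphi_2\}_*(g)$ does not depend on the choice of lifts.

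If $\varphi$ is a lift near $ngn^{-1}$, then $\varphi^n$ is a lift of the same function near $g$. So by Lemma \ref{inv} this number depends only on $\rho(g)$. Denote it by $\{f_1,f_2\}_\Sigma(\rho(g))$. Locally the function $\{f_1,f_2\}_\Sigma$ is the restriction of $\{\varphi_1,\varphi_2\}_*$ to $\Sigma$, so it is regular, holomorphic or smooth together with $f_1$ and $f_2$. By construction $\{\varphi_1,\varphi_2\}_*$ is a lift of it, and this property determines it.

Linear combinations, products and brackets of lifts are now lifts of the corresponding linear combinations, products and brackets. Hence $\{\cdot,\cdot\}_\Sigma$ inherits bilinearity, skew--symmetry, the Leibniz rule and the Jacobi identity from $\{\cdot,\cdot\}_*$. Finally, an $N$--invariant function on $G$ is a lift of its own restriction to $\Sigma$, so restriction preserves brackets.
\end{proof}

\begin{remark}
The characterization in part (2) is the one by which the reduced bracket is defined and computed in \cite{S}, so the two Poisson structures coincide. Lemma \ref{van} also contains the assertion, proved there, that the Hamiltonian vector fields of $N$--invariant functions are tangent to $C$.
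\end{remark}

\begin{remark}
The proof applies without change to every skew--symmetric solution of the modified classical Yang--Baxter equation satisfying (\ref{rprop}). For a large class of r--matrices, the necessity of the Cayley transform is proved in \cite{M}.
\end{remark}

\section{The algebra $W_s(G)$ in case of $SL_3$}\label{example}

In this section we use (\ref{main}) to recover the brackets found in Section 4 of \cite{S}, without writing down lifts of all the coordinates. Let $G=SL_3$, let $s$ be the longest element of $W$, and rescale the invariant form to be the trace form. Then $N=N_s$ is the lower unitriangular group, $r$ vanishes on $\h$, and $\Sigma$ consists of the matrices
$$
g=\begin{pmatrix}0&0&t\\0&-t^{-2}&x\\t&y&u\end{pmatrix},\qquad t\in\mathbb C^*,\quad x,y,u\in\mathbb C .
$$

The $N$--invariant function $\varphi(g)=g_{13}$ is a lift of $t$. Modulo scalar matrices, its gradients are $gE_{31}$ and $E_{31}g$, where $E_{ij}$ are the matrix units. On $\Sigma$ this gives $rX_\varphi-Y_\varphi=-t(E_{11}+E_{33})$, again modulo scalars. Conjugation by $\exp\tau(E_{11}+E_{33})$ preserves $\Sigma$, fixes $t$ and $u$, and multiplies $x$ and $y$ by $e^{-\tau}$ and $e^{\tau}$. Hence (\ref{main}) yields
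$$
\{t,x\}_\Sigma=tx,\qquad\{t,y\}_\Sigma=-ty,\qquad\{t,u\}_\Sigma=0 .
$$

A class function $\psi$ has $X_\psi=0$, so by (\ref{main}) its restriction to $\Sigma$ is central. This applies to $\tr g=u-t^{-2}$ and to $\tr g^2=2t^2+t^{-4}+2xy+u^2$. The first of these gives $\{u,f\}_\Sigma=\{t^{-2},f\}_\Sigma$ for all $f$. Expanding $\{x,\tr g^2\}_\Sigma=0$ and dividing by $x$, we then obtain the remaining bracket
$$
\{x,y\}_\Sigma=2\,(t^2-t^{-4}-t^{-2}u).
$$

\end{document}
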